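\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{hypothesis}{Hypothesis}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\RG}{\mathcal R(\mathcal G)}
\newcommand{\F}{\mathcal F}
\newcommand{\Min}{\ensuremath{\mathsf{Min}}}
\newcommand{\Max}{\ensuremath{\mathsf{Max}}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\fwt}{\mathsf{fwt}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\poly}{\mathrm{poly}}
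\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXPTIME}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Approximating weighted timed games by rounding dates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a weighted timed game, one player steers a timed automaton towards a
target at the lowest possible cost, against an opponent. With weights of
both signs, this optimal cost can be neither computed nor approximated in
general. Busatto-Gaston, Monmege and Reynier proved that it can be
approximated in triply-exponential time in almost-divergent games, a class
whose membership problem is \PSPACE-complete. We give a short proof of their
theorem. We keep the arena as it is, and charge each play as if its dates
were rounded down to a grid. The resulting game has a finite quotient, and a
pigeonhole argument shows that its value is close to the original one. No
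kernel, unfolding or computation on piecewise affine functions is involved.
The algorithm runs in single exponential time, and is correct on the larger
class of $0$-isolated games, which these authors left open. We also recover
their results on the exact value of divergent games and on the convergence
of value iteration.
\end{abstract}

\maketitle

\section{Introduction}

A controller for a real-time system has to decide both what to do and when to
do it, in an environment that it does not command. This situation is commonly
modelled as a game on a timed automaton~\cite{AD94}. To compare controllers,
one puts weights on edges, and rates on locations, so that waiting has a
price too. In the resulting \emph{weighted timed game} (WTG), the controller
\Min{} must reach a target, and the \emph{value} is the least total weight
that it can guarantee against the environment \Max. Negative weights account
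for resources that can be gained as well as spent.

The value of a WTG cannot be approximated in general~\cite{GO24}, and positive
results for an arbitrary number of clocks rest on restrictions. The ones that
concern us keep the weights of cycles away from~$0$. A game is
\emph{divergent} if plays following a cycle of the region abstraction never
have a weight in $(-1,1)$. It is \emph{$0$-isolated} if the only weight they
can have in $(-1,1)$ is~$0$. It is \emph{almost-divergent} if, in addition,
cycles of weight $0$ only decompose into cycles of weight~$0$. The main
theorem of Busatto-Gaston, Monmege and Reynier~\cite{BMR23} states that the
value of an almost-divergent game can be approximated, in time
triply-exponential in the game and polynomial in the inverse of the
precision, and that recognising these games is \PSPACE-complete.

Their approximation schema has many layers. It assigns a sign to each strongly
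connected component (SCC) of the region abstraction, isolates a kernel
carrying all the cycles of weight~$0$, and unfolds the rest of the game into
a tree. It then evaluates this tree from the leaves, alternating exact
computations on piecewise affine functions with approximations inside
kernels, while tracking Lipschitz constants and encoding sizes.

We show that all these layers can be replaced by a single discretisation of
the whole game. Let us charge every play as if each of its dates was rounded
down to a multiple of $1/N$. Three observations then suffice.
\begin{enumerate}
\item Rounding preserves the sign of cycles, and a cycle of weight $0$ keeps
  weight exactly $0$ (Corollary~\ref{cor:sign}). It follows that the true and
  rounded games have the same infinite values, and that their finite values
  share a bound $B$ independent of $N$ (Proposition~\ref{prop:infinite}).
\item If the running weight of a play stays in $[-4B,4B]$, then by the
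  pigeonhole principle all but a bounded number of its moves lie in cycles of
  weight $0$. The rounding error is thus $O(1/N)$, however long the play is
  (Lemma~\ref{lem:pigeon}).
\item The running weight can be kept in this interval. A good strategy of
  \Min{} does not let it grow too large, and if it gets very low, \Min{} can
  afford to head straight for the target (Lemma~\ref{lem:transfer}).
\end{enumerate}
The rounded game has a finite quotient, on which its value is computed by
iteration. As Table~\ref{tab:results} shows, this shorter route also gives
better bounds, on a larger class.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \cite{BMR23} & this article\\
\hline
Class approximated & almost-divergent & $0$-isolated\\
Time, for a fixed precision & triply-exponential & exponential\\
Steps of value iteration & non-elementary & exponential\\
Value problem, divergent games & $3$-\EXP & $3$-\EXP\\
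Deciding (almost-)divergence & \PSPACE-complete & \PSPACE-complete\\
\hline
\end{tabular}
\medskip
\caption{Upper bounds and classes for WTGs with arbitrary weights}
\label{tab:results}
\end{table}

Section~\ref{sec:prelim} presents the model and the rounded weights, and
Section~\ref{sec:classes} the classes of games and the theorems. Membership is
settled in Section~\ref{sec:membership}, on which the later sections do not
depend. We deal with infinite values in Section~\ref{sec:infinite}, and with
finite ones in Section~\ref{sec:computing}. Value iteration is the subject of
Section~\ref{sec:symbolic}. No result of~\cite{BMR23} is used. Apart from
textbook facts and the two problems from which hardness is derived, we only
rely on the positional determinacy of finite mean-payoff games.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted timed games}

Let $\X$ be a set of $n\geq1$ clocks. For a valuation
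$\nu\in\R_{\geq0}^\X$, we write $\nu+d$ for the valuation obtained by adding
$d$ to every clock, and $\nu[Y:=0]$ for the one obtained by resetting the
clocks of~$Y$. Given an integer $N\geq1$, two valuations are in the same
\emph{$1/N$-region} if they satisfy the same comparisons $x\bowtie c/N$ and
$x-y\bowtie c/N$, with $x,y\in\X$, $c\in\Z$ and
${\bowtie}\in\{<,\leq,\geq,>\}$. For $N=1$ we simply speak of
\emph{regions}. We use their basic property~\cite{AD94}:
\begin{itemize}
\item[(R)] If $\nu$ and $\nu'$ are in the same $1/N$-region, so are
  $\nu[Y:=0]$ and $\nu'[Y:=0]$, and for every $d\geq0$ there is $d'\geq0$
  such that $\nu+d$ and $\nu'+d'$ are in the same $1/N$-region.
\end{itemize}

\begin{defi}
A WTG $\G$ consists of a finite set $L$ of locations, each owned by \Min{} or
by \Max; a set of target locations, owned by \Min; a finite set of edges
$e=(\ell,g,Y,\ell')$, where the guard $g$ is a conjunction of comparisons
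$x\bowtie c$ with $c\in\N$, and $Y\subseteq\X$; integer weights $\wt(\ell)$
and $\wt(e)$; and final weights $\fwt(\ell,\nu)\in\R\cup\{\pm\infty\}$ for the
targets~$\ell$.
\end{defi}

A configuration is a pair $(\ell,\nu)$. A \emph{move} from it is a delay
$d\geq0$ and an edge $e=(\ell,g,Y,\ell')$ such that $\nu+d$ satisfies $g$. The
move leads to $(\ell',(\nu+d)[Y:=0])$ and has weight $d\,\wt(\ell)+\wt(e)$. We
work under the same assumptions as~\cite{BMR23}.

\begin{hypothesis}
Clocks are bounded: all valuations, including $\nu+d$ above, are restricted
to $[0,M)^\X$, for an integer $M\geq1$ that bounds the constants in guards.
A configuration has no move if and only if its location is a target.
\end{hypothesis}

\begin{hypothesis}
Final weights are piecewise affine, and are given by finitely many polyhedral
cells and affine functions with rational coefficients. On each region, they
are either finite and continuous, or constantly $+\infty$, or constantly
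$-\infty$.
\end{hypothesis}

A \emph{play} is a sequence of consecutive moves, and the weight $\wt(\rho)$
of a finite play is the sum of the weights of its moves. The \emph{payoff} of
a maximal play is $+\infty$ if the play is infinite, and otherwise its weight
plus the final weight of its last configuration. A \emph{strategy} of a player
chooses a move after each finite play ending in one of that player's
non-target locations. A strategy of \Min{} \emph{guarantees} $\alpha\in\R$
from a configuration $c$ if all the maximal plays from $c$ consistent with it
have payoff at most $\alpha$. It does so \emph{within $k$ moves} if moreover
they have length at most~$k$. The \emph{value} $\Val(c)$ is the infimum of the
numbers that \Min{} can guarantee from $c$, with $\inf\emptyset=+\infty$, and
$\Val^k(c)$ is the infimum of those that it can guarantee within $k$
moves.\footnote{This is the upper value. It equals the lower value by
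determinacy, a fact that we do not need.} An
\emph{$\varepsilon$-approximation} of $\Val$ is a function that agrees with
$\Val$ where $\Val$ is infinite, and is within $\varepsilon$ of it elsewhere.
The \emph{value problem} asks whether $\Val(\ell,\mathbf 0)\leq\alpha$, for a
given rational~$\alpha$.

Numbers are written in binary, and $|\G|$ is the size of $\G$. We fix integers
$W\geq1$, $W_{\mathsf t}$ and $\Lambda$ such that
$W\geq M\max_\ell|\wt(\ell)|+\max_e|\wt(e)|$, finite final weights lie in
$[-W_{\mathsf t},W_{\mathsf t}]$, and they are $\Lambda$-Lipschitz on each
region for the sup norm. As regions are convex, $\Lambda$ may be taken as the
largest sum of absolute slopes of an affine piece, rounded up. We let
\[
K=|L|\,(n+1)!\,2^{n+1}M^n,\qquad B=KW+W_{\mathsf t},\qquad
C=9BKW+\Lambda+1 .
\]
All these constants can be read off the input, and are at most
$2^{\poly(|\G|)}$.

\subsection{Related work}\label{sec:related}

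For non-negative weights, divergent games were solved
in~\cite{BCFL04,ABM04}. Bouyer, Jaziri and Markey~\cite{BJM15} allowed cycles
of weight $0$, showed that the value problem then becomes undecidable, and
approximated the value by combining a partial unfolding with refined regions.
Negative weights were added in~\cite{BMR17,BMR18}, and~\cite{BMR23} contains
the complete proofs. The same partial unfolding underlies the recent exact
algorithm for almost-divergent games with two clocks~\cite{GOVW}. Vialard and
Ouaknine~\cite{VO26} approximate the incomparable class of time-bounded
games, through Lipschitz continuity and a convergence rate for value
iteration. The conclusion of~\cite{BMR23} proposes $0$-isolated games as the
next class to study, and we know of no earlier approximation result for them.

Several of our tools are borrowed. Rounding all the dates of a run at once is
the digitisation of Henzinger, Manna and Pnueli~\cite{HMP92}. Our finite graph
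$\G_N$ is a variant of the corner-point abstraction~\cite{BFH01,BBL08}, which
\cite{BMR23} uses at granularity $1/N$ inside each kernel, and
Lemma~\ref{lem:dates} is the counterpart of the usual properties of corner
plays. The fact that cycles of weight $0$ cause no discretisation error is
also exploited in~\cite{BMR23}, for kernels. Switching to an attractor
strategy, and iterating with a cut-off for $-\infty$, come from the study of
finite games by Brihaye, Geeraerts, Haddad and Monmege~\cite{BGHM17}. The
characterisation and the short witnesses of Section~\ref{sec:membership} are
those of~\cite{BMR23}, and our hardness reductions adapt theirs. The new
step is the direct comparison of the true and rounded games, in
Sections~\ref{sec:infinite} and~\ref{sec:compare}.

\subsection{Region abstraction}

A \emph{region state} is a pair of a location and a region in $[0,M)^\X$. The
\emph{region abstraction} $\RG$ is the graph on region states that has, for
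each move $(d,e)$ from $(\ell,\nu)$ to $(\ell',\nu')$, an edge between the
corresponding region states, labelled by $e$ and the region of $\nu+d$. Each
play \emph{follows} a path of $\RG$. By~(R), each path of $\RG$ is followed by
a play, that may start anywhere in its first region state. A \emph{cycle} is a
non-empty closed path, not necessarily simple. A cycle of $\RG$ is
\emph{positive}, \emph{negative} or a \emph{$0$-cycle} if the weights of all
the plays following it lie in $[1,+\infty)$, $(-\infty,-1]$ or $\{0\}$,
respectively. These are the three \emph{kinds} of cycles. In a general WTG,
a cycle may be of no kind.

\subsection{Rounded weights}

From now on, configurations $c=(\ell,\nu,\tau)$ also record the current
\emph{date} $\tau\in\R$, which a move of delay $d$ turns into $\tau+d$. The
date has no influence on which moves are available. Let
$\fl{\tau}_N=\fl{N\tau}/N$. The \emph{$N$-weight} of a move $(d,e)$ from $c$ is
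\[
\bigl(\fl{\tau+d}_N-\fl{\tau}_N\bigr)\,\wt(\ell)+\wt(e).
\]
It is a multiple of $1/N$, lies in $[-W,W]$, and differs from the true weight
by at most $W/N$. We also round final weights: $\fwt_N(\ell,\nu)$ is
$\fl{\fwt(\ell,\nu^*)}_N$, where $\nu^*$ is the barycentre of the vertices of
the $1/N$-region of $\nu$, and infinite weights are left unchanged. Its finite
values lie in $[-W_{\mathsf t},W_{\mathsf t}]$, and differ from those of
$\fwt$ by at most $(\Lambda+1)/N$.

This defines the $N$-weight $\wt_N(\rho)$ of a play, its $N$-payoff, and the
values $\Val_N$ and $\Val_N^k$. The index $\infty$ refers to the true
quantities, so that $\Val_\infty(\ell,\nu,\tau)=\Val(\ell,\nu)$. Note that all
these games have the same plays and the same strategies.

\begin{exa}
Take two locations of rate $1$. One goes from the first to the second when
$0<x<1$, and comes back when $x=1$, with weight $-1$ and a reset of $x$. A turn
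from $x=0$ uses delays $d$ and $1-d$, and has weight $0$. Rounding down each
\emph{delay} would lose $1/N$ at each turn, unless $Nd$ is an integer. With
rounded \emph{dates}, each turn has $N$-weight
$\fl{\tau+1}_N-\fl{\tau}_N-1=0$.
\end{exa}

Let us view $z=\tau-\fl{\tau}_N\in[0,1/N)$ as an additional clock. The
\emph{$N$-class} of $(\ell,\nu,\tau)$ consists of $\ell$ and of the
$1/N$-region of $(\nu,z)$. It determines the region state, and we say that it
lies \emph{above} it. It also determines $\fwt_N$ on targets.

\begin{lem}\label{lem:quotient}
There are at most $KN^n$ $N$-classes. If $c$ and $c'$ are in the same
$N$-class, then each move from $c$ is matched by a move from $c'$ that follows
the same edge of $\RG$, has the same $N$-weight, and leads to the same
$N$-class.
\end{lem}
\begin{proof}
A class is given by a location, by the integer parts of the $n$ numbers
$N\nu(x)$, and by the ordering of $n+1$ fractional parts, with its ties and
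zeros. This gives the bound. By~(R), a delay $d$ from $c$ is matched by a
delay $d'$ from $c'$ such that $(\nu+d,z+d)$ and $(\nu'+d',z'+d')$ are in the
same $1/N$-region, so the same edge can be taken. The rounded delay is
$\fl{\tau+d}_N-\fl{\tau}_N=\fl{z+d}_N$, and it equals $\fl{z'+d'}_N$. Both
moves subtract this multiple of $1/N$ from the additional clock, and reset the
same clocks. They thus lead to the same class.
\end{proof}

Let $\G_N$ be the finite graph of $N$-classes, with an edge for each move,
labelled by its $N$-weight and by the edge of $\RG$ that it follows. By the
lemma, each path of $\G_N$ comes from a play. By~(R), each path of $\RG$ has a
\emph{lift} to $\G_N$ starting from any class above its first state. The usual
manipulations of regions build $\G_N$ in time $2^{\poly(|\G|)}N^{O(n)}$, and
test the edges of $\G_1$ in polynomial space. Both $\G_1$ and $\RG$ have at
most $K$ vertices.

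\begin{lem}\label{lem:dates}
Let $\pi$ be a finite path of $\RG$. The true weights of the plays following
$\pi$ form an interval $I$. For every such play $\rho$ and every $N$, the
number $\wt_N(\rho)$ is in the closure of $I$. Moreover, $\wt(\rho)$ is a
convex combination of weights of lifts of $\pi$ to $\G_1$.
\end{lem}
\begin{proof}
Describe a play by the dates $\tau_0\leq\dots\leq\tau_k$ of its
configurations, together with the dates $\tau_0-\nu_0(x)$ at which the clocks
are deemed to have been reset before it starts. Along $\pi$, each value of a
clock, and each difference of two clocks, is a fixed difference of two dates.
Hence, following $\pi$ amounts to a conjunction of constraints
$\tau-\tau'\bowtie c$ on dates, with $c\in\Z$. The solutions form a convex
set on which the weight is affine, so $I$ is an interval.

Such constraints are preserved when one applies to all dates a strictly
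increasing map $h$ with $h(\tau+1)=h(\tau)+1$. For $0<\lambda\leq1$, take
$h(\tau)=\lambda\tau+(1-\lambda)\fl{\tau}_N$. This turns $\rho$ into a play
following $\pi$ of true weight $\lambda\,\wt(\rho)+(1-\lambda)\wt_N(\rho)$,
which tends to $\wt_N(\rho)$ as $\lambda$ tends to $0$.

Finally, let $\rho_\theta$ be $\rho$ with all dates shifted by $\theta$. As
$\int_0^1\fl{\tau+\theta}\,\mathrm d\theta=\tau$, we have
$\wt(\rho)=\int_0^1\wt_1(\rho_\theta)\,\mathrm d\theta$.
\end{proof}

Since $[1,+\infty)$, $(-\infty,-1]$ and $\{0\}$ are closed and convex, we
obtain:

\begin{cor}\label{cor:sign}
If a cycle of $\RG$ is positive (respectively, negative, a $0$-cycle), then
for every $N$ the plays following it have $N$-weight at least $1$
(respectively, at most $-1$, equal to $0$). Conversely, if all its lifts to
$\G_1$ have weight at least $1$ (respectively, at most $-1$, equal to $0$),
then it is positive (respectively, negative, a $0$-cycle).
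\end{cor}

\section{Divergent, almost-divergent and \texorpdfstring{$0$}{0}-isolated
WTGs}\label{sec:classes}

The three classes below are those of~\cite{BMR23}.

\begin{defi}
A WTG is \emph{$0$-isolated} if every play following a cycle of $\RG$ has its
weight in $(-\infty,-1]\cup\{0\}\cup[1,+\infty)$. It is \emph{divergent} if,
moreover, none of these plays has weight $0$. It is \emph{almost-divergent} if
it is $0$-isolated and, whenever a play of weight $0$ follows a cycle
$\pi_1\pi_2\pi_3$ with $\pi_2$ a cycle and $\pi_3$ non-empty, both $\pi_2$ and
$\pi_3\pi_1$ are $0$-cycles.
\end{defi}

By Lemma~\ref{lem:dates}, a game is $0$-isolated exactly when every cycle of
$\RG$ is of one of the three kinds. Divergent games are almost-divergent, and
almost-divergent games are $0$-isolated. The last inclusion is strict:
consider a location of rate $0$ with two unguarded loops, of weights $1$ and
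$-1$.

Our first result contains the main theorem of~\cite{BMR23}.

\begin{thm}\label{thm:approx}
Given a $0$-isolated WTG $\G$, in particular an almost-divergent one, and a
rational $\varepsilon>0$, one can compute an $\varepsilon$-approximation of
$\Val$ on all configurations in time
$2^{\poly(|\G|)}\lceil1/\varepsilon\rceil^{O(n)}$. Moreover, deciding whether
a WTG is almost-divergent is \PSPACE-complete.
\end{thm}

As in~\cite{BMR23}, where regions of granularity proportional to
$\varepsilon$ are also enumerated, the degree of the polynomial in
$1/\varepsilon$ depends on the number of clocks. The two companion theorems of
that article follow from the same lemmas.

\begin{thm}\label{thm:div}
For divergent WTGs, the value problem is in $3$-\EXP{} and is \EXP-hard.
Deciding whether a WTG is divergent is \PSPACE-complete.
\end{thm}

\begin{thm}\label{thm:symbolic}
Let $\G$ be a $0$-isolated WTG in which no configuration has value $-\infty$.
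For every $\varepsilon>0$, there is
$P\leq2^{\poly(|\G|)}\lceil1/\varepsilon\rceil^{n+1}$ such that $\Val^k$ is an
$\varepsilon$-approximation of $\Val$ for all $k\geq P$.
\end{thm}

\subsection{Hardness of value problems}\label{sec:hard}

Deciding whether \Min{} can force a target in an unweighted timed game is
\EXP-hard~\cite{JT07}. Giving weight $1$ to edges and $0$ to locations and
targets makes such a game divergent. If \Min{} can force a target, it can do so
within $K$ moves, by an attractor strategy on $\RG$. The value is thus at most
$K$ if \Min{} wins, and $+\infty$ otherwise. This is the lower bound of
Theorem~\ref{thm:div}. It also shows that computing an
$\varepsilon$-approximation is \EXP-hard, already for $\varepsilon=1$.

\section{Deciding divergence and almost-divergence}\label{sec:membership}

\subsection{SCC-based characterisations}

Call a cycle of $\RG$ \emph{non-negative} if it is positive or a $0$-cycle,
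and \emph{non-positive} if it is negative or a $0$-cycle.

\begin{prop}\label{prop:scc}
A WTG is almost-divergent if and only if, in each SCC of $\RG$, all cycles are
non-negative or all cycles are non-positive. It is divergent if and only if,
in each SCC, all cycles are positive or all cycles are negative.
\end{prop}
\begin{proof}
Suppose that the condition on SCCs holds. The game is then $0$-isolated. Let
$\pi=\pi_1\pi_2\pi_3$ be a $0$-cycle, with $\pi_2$ a cycle and $\pi_3$
non-empty, in an SCC whose cycles are, say, non-negative. A play following
$\pi^{m+1}=\pi_1(\pi_2\,\pi_3\pi_1)^m\pi_2\pi_3$ has weight $0$. If $\pi_2$ or
$\pi_3\pi_1$ were positive, this weight would be at least $m-|\pi|W$, which
is absurd for large $m$. So the game is almost-divergent.

Conversely, suppose that an almost-divergent game has a positive cycle $\pi_+$
and a negative cycle $\pi_-$ in the same SCC $S$. Let $T$ be a bottom SCC of
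the subgraph of $\G_1$ formed by the classes above $S$. Paths of $S$ lift from
classes of $T$ to paths inside $T$. In particular, $T$ has a class above each
state of $S$. Lifting $\pi_+$ again and again until a starting class repeats,
we find a cycle $\gamma_+$ of $T$ above a power of $\pi_+$. Its weight is an
integer $p>0$. Likewise, $T$ has a cycle $\gamma_-$ of weight $-q<0$. Let
$\delta$ be a closed path of $T$, of weight $r$, that starts where $\gamma_+$
starts and visits the start of $\gamma_-$. Take an integer $t>|r|$. Follow
$\gamma_+$ $qt$ times and then $\delta$ $pq$ times, inserting $p(t+r)$ copies
of $\gamma_-$ on the way. This cycle has weight $pqt+pqr-pq(t+r)=0$. By
Corollary~\ref{cor:sign}, it lies above a $0$-cycle. But this $0$-cycle has a
positive cycle as a proper prefix, which contradicts almost-divergence.

The second statement follows, as the divergent games are the almost-divergent
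games without $0$-cycles.
\end{proof}

\subsection{Deciding membership}

By Corollary~\ref{cor:sign}, a cycle is positive if and only if the pair of
weights of any two of its lifts to $\G_1$ belongs to $Q=\Z_{>0}^2$. The same
holds for non-negative cycles with $Q=\Z_{>0}^2\cup\{(0,0)\}$, and for
negative and non-positive cycles with the opposite sets. These four sets are
closed under addition.

\begin{lem}\label{lem:short}
If all the cycles of length at most $K^2$ in an SCC have one of these four
properties, then all the cycles of this SCC have it.
\end{lem}
\begin{proof}
We use induction on the length. Take two lifts of a cycle $\pi$ longer than
$K^2$. There are positions $i<j\leq K^2$ at which they show the same pair of
classes. Cutting at $i$ and $j$ writes $\pi=\pi_1\pi_2\pi_3$, and splits each
lift into a lift of $\pi_2$ and a lift of $\pi_1\pi_3$, two shorter cycles of
the SCC. The pair of weights is thus a sum of two elements of $Q$.
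\end{proof}

To certify that a game is not almost-divergent, we guess two region states in
the same SCC. From the first we guess, edge by edge, a cycle of length at most
$K^2$ and two lifts showing that it is not non-negative. From the second we
do the same for a cycle that is not non-positive. We only store a constant
number of vertices and of counters bounded by $K^2W$. Membership is therefore
in \PSPACE, by Savitch's theorem~\cite{Sav70}. Divergence is treated in the
same way, with positive and negative cycles.

One reduction gives both lower bounds. Reachability of a location
$f\neq\ell_0$ from $(\ell_0,\mathbf0)$ in a timed automaton is
\PSPACE-hard~\cite{AD94}, and clocks may be assumed bounded~\cite{BFH01}.
Remove the edges leaving $f$, give all locations to \Min{} with rate $0$, and
give weight $1$ to all edges. Add a loop of weight $-1$ on $f$, and an edge of
weight $1$ from $f$ to $\ell_0$, both unguarded and resetting all clocks.
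Lastly, add a fresh target, with an unguarded edge to it from every other
location. If $f$ is unreachable, a cycle of $\RG$ uses either only original
edges or only the loop, and the game is divergent. Otherwise, some cycle
through $(f,\mathbf0)$ has a weight $k\geq1$. Preceding it with $k$ loops
gives a $0$-cycle that starts with a negative cycle, so the game is not
almost-divergent. This proves the membership statements of
Theorems~\ref{thm:approx} and~\ref{thm:div}.

\section{Deciding infinite values}\label{sec:infinite}

\textbf{In the rest of the article, $\G$ is $0$-isolated.} We show that
infinite values, and a bound on the finite ones, do not depend on the
rounding. We need an elementary way of cutting plays.

\begin{lem}\label{lem:cut}
If the positions of a finite play are labelled using at most $m$ labels, the
play is a concatenation of at most $m$ single moves and of non-empty factors
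whose two ends have the same label.
\end{lem}
\begin{proof}
Jump to the last position that has the current label, make one move unless
the play is over, and repeat. Each single move leaves a label for good.
\end{proof}

We also use positional determinacy of mean-payoff
games~\cite{EM79,BSV04}, in the following form. Consider a finite graph with
integer weights and no dead ends, whose vertices are shared between \Min{} and
\Max. From each vertex, either \Max{} has a positional strategy under which
all reachable cycles have weight $\geq0$, or \Min{} has one under which they
all have weight $<0$.

\begin{prop}\label{prop:infinite}
For each configuration $c$, one of the following holds simultaneously for all
$a\in\{1,2,\dots,\infty\}$:
\begin{enumerate}
\item $\Val_a(c)=+\infty$;
\item $|\Val_a(c)|\leq B$;
\item $\Val_a(c)=-\infty$ and, for each $k\in\N$, \Min{} can guarantee the
  $a$-payoff $-k$ within $K(k+3B+1)$ moves.
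\end{enumerate}
In the last two cases, \Min{} can guarantee the $a$-payoff $B$ within $K$
moves.
\end{prop}
\begin{proof}
Let $A$ be the attractor of \Min{} in $\RG$ towards the targets whose final
weight is not $+\infty$. Outside $A$, \Max{} can avoid these targets forever,
and (1) holds. From $A$, \Min{} can force one of them within $K$ moves, which
guarantees $KW+W_{\mathsf t}=B$.

Let $c$ be in $A$. Restrict $\G_1$ to the classes above $A$; this removes no
edge of \Max{} from these classes. Add a loop on each target, of weight $-1$ if
its final weight is $-\infty$ and $0$ otherwise. There is no dead end, so one
of the players has a positional strategy as above from the class of $c$. By
Lemma~\ref{lem:quotient}, this player can follow it in $\G$. We label the
positions of plays by their $1$-classes. A factor whose ends have the same
label follows a cycle of $\RG$. By Corollary~\ref{cor:sign}, its $1$-weight
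and its $a$-weight are thus both at least $1$, both at most $-1$, or both
$0$.

Suppose that the player is \Max. If \Min{} ever leaves $A$, then \Max{} secures
$+\infty$. Otherwise, the play does not reach a final weight $-\infty$, and
its factors with equal end labels have $a$-weight $\geq0$. By
Lemma~\ref{lem:cut}, its $a$-payoff is at least $-KW-W_{\mathsf t}=-B$. So (2)
holds.

Suppose that the player is \Min. Plays then stay in $A$, the only targets that
they can reach have final weight $-\infty$, and their factors with equal end
labels have $a$-weight $\leq-1$. Let $m=k+3B$. If no target has been reached
after $Km$ moves, some label has occurred at least $m+1$ times. Between its
first and last occurrences, the $a$-weight is at most $-m$. Before the first
and after the last, it is at most $KW$ each, by Lemma~\ref{lem:cut}. Now
\Min{} switches to the attractor strategy. The $a$-payoff is at most
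$-m+2KW+B\leq-k$, after at most $Km+K$ moves. So (3) holds.
\end{proof}

\section{Computing values}\label{sec:computing}

\subsection{Rounded values are close to true values}\label{sec:compare}

Fix an integer $N\geq1$. The argument is symmetric in the true and the rounded
weights, so we let $\{a,b\}=\{N,\infty\}$, in either order.

\begin{lem}\label{lem:pigeon}
If all the prefixes of a finite play $\rho$ have their $a$-weight in
$[-4B,4B]$, then
\[|\wt_a(\rho)-\wt_b(\rho)|\leq 9BKW/N.\]
If $\G$ is divergent, such a play has at most $9BK$ moves.
\end{lem}
\begin{proof}
Label each position by its region state and by the integer part of the
$a$-weight of the prefix that it ends. There are at most $K(8B+1)\leq9BK$
labels. A non-empty factor whose ends have the same label follows a cycle of
$\RG$, and has its $a$-weight in $(-1,1)$. By Corollary~\ref{cor:sign}, this
cycle is a $0$-cycle, and both weights of the factor are $0$. By
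Lemma~\ref{lem:cut}, at most $9BK$ moves remain, each with an error of at most
$W/N$. In a divergent game there is no $0$-cycle, so no label is repeated.
\end{proof}

\begin{lem}\label{lem:transfer}
Suppose that a strategy $\sigma$ of \Min{} guarantees the $a$-payoff $\alpha$
from $c$, with $|\alpha|\leq2B$. Then some strategy $\sigma'$ guarantees the
$b$-payoff $\alpha+C/N$ from $c$. If $\sigma$ does so within $k$ moves, then
$\sigma'$ does so within $k+10BK$ moves. If $\G$ is divergent, $\sigma'$ does
so within $19BK$ moves.
\end{lem}
\begin{proof}
Let $\rho$ be a finite play from $c$ consistent with $\sigma$, ending in $c'$.
What remains of $\sigma$ after $\rho$ guarantees $\alpha-\wt_a(\rho)$ from
$c'$, so
\begin{equation}\label{eq:residual}
\Val_a(c')\leq\alpha-\wt_a(\rho).
\end{equation}
By Proposition~\ref{prop:infinite}, either $\Val_a(c')=-\infty$, or
$|\Val_a(c')|\leq B$. In the latter case, \eqref{eq:residual} gives
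$\wt_a(\rho)\leq3B$.

The strategy $\sigma'$ follows $\sigma$ until, for the first time, the current
play $\rho$ and its last configuration $c'$ satisfy one of the conditions
\[
\text{(i) }\Val_a(c')=-\infty,\qquad
\text{(ii) }\wt_a(\rho)\leq-3B,\qquad
\text{(iii) $c'$ is a target}.
\]
This happens, since $\sigma$ forces a target. The proper prefixes of $\rho$
have $a$-weight in $(-3B,3B]$, and the last move changes it by at most
$W\leq B$. Lemma~\ref{lem:pigeon} thus applies:
$\wt_b(\rho)\leq\wt_a(\rho)+\eta$, with $\eta=9BKW/N$. We complete $\sigma'$
according to the first condition that holds, using
Proposition~\ref{prop:infinite}.
\begin{itemize}
\item[(i)] From $c'$, \Min{} guarantees the $b$-payoff $-6B$ within
  $K(9B+1)\leq10BK$ moves. The total is at most $4B+\eta-6B\leq\alpha+\eta$.
\item[(ii)] From $c'$, \Min{} guarantees the $b$-payoff $B$ within $K$ moves.
  The total is at most $-3B+\eta+B\leq\alpha+\eta$.
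\item[(iii)] The play is over, its $a$-payoff is at most $\alpha$, and its
  final weight is finite. Its $b$-payoff is at most
  $\alpha+\eta+(\Lambda+1)/N=\alpha+C/N$.
\end{itemize}
In all cases, at most $10BK$ moves are made after $\rho$. Finally, $\rho$ is
consistent with $\sigma$, and has at most $9BK$ moves if $\G$ is divergent.
\end{proof}

The infinite values of $\Val_N$ and $\Val_\infty$ agree by
Proposition~\ref{prop:infinite}. When they are finite, we apply the lemma in
both orders, with $\alpha$ decreasing to $\Val_a(c)\in[-B,B]$. We obtain:

\begin{cor}\label{cor:close}
For every $N$, the function $(\ell,\nu)\mapsto\Val_N(\ell,\nu,0)$ is a
$C/N$-approximation of $\Val$.
\end{cor}

\subsection{Approximation of \texorpdfstring{$0$}{0}-isolated WTGs}

It remains to compute $\Val_N$. For a function $U$ on configurations, let
$\F_N(U)(c)$ be $\fwt_N(c)$ if $c$ is a target. Otherwise, let it be the
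infimum (if \Min{} owns $c$) or the supremum (if \Max{} does), over the moves
$c\to c'$, of $\wt_N(c\to c')+U(c')$. This operator is monotone. If $U$ is
constant on $N$-classes, then so is $\F_N(U)$ by Lemma~\ref{lem:quotient}, and
it is given by minima and maxima over the edges of $\G_N$. Let $U_0$ be
$\fwt_N$ on targets and $+\infty$ elsewhere. By backward induction,
$\F_N^k(U_0)=\Val_N^k$. Define $U_{k+1}$ as $\F_N(U_k)$ in which all entries
below $-B$ are replaced by $-\infty$.

\begin{lem}\label{lem:solve}
We have $U_k=\Val_N$ for all $k\geq P_N=K+KN^n(2BN+1)$.
\end{lem}
\begin{proof}
Since $U_1\leq U_0$, the sequence is non-increasing. We have
$\Val_N\leq\F_N(\Val_N)$, because after one move \Min{} can play as close to
optimally as it wishes. By induction, $U_k\geq\Val_N$ for all $k$: the cut-off
preserves this inequality, as a value below $-B$ is $-\infty$.

On each class, either $\Val_N=+\infty$ and the entry never changes, or
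$U_K\leq\Val_N^K\leq B$ by Proposition~\ref{prop:infinite}. Finite entries are
multiples of $1/N$, and are at least $-B$. After step $K$, each of the at most
$KN^n$ entries can thus decrease at most $2BN+1$ times. So the sequence is
stationary from step $P_N$ on, and its limit $U$ satisfies $U\leq\F_N(U)$.

Let \Max{} always choose a move attaining the maximum in $\F_N(U)$. Then every
move $c\to c'$ of either player satisfies $U(c)\leq\wt_N(c\to c')+U(c')$. By
summation, every play from $c$ that reaches a target has $N$-payoff at least
$U(c)$. Hence $\Val_N\geq U$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:approx}]
Take $N=\lceil C/\varepsilon\rceil$, build $\G_N$, and compute $U_{P_N}$ on
it. This takes time $2^{\poly(|\G|)}N^{O(n)}$. By Lemma~\ref{lem:solve} and
Corollary~\ref{cor:close}, the entries of the classes with $z=0$ form an
$\varepsilon$-approximation of $\Val$, constant on $1/N$-regions.
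\end{proof}

In particular, infinite values are found in exponential time. Deciding whether
$\Val(\ell,\mathbf0)=-\infty$ is thus \EXP-complete on all three classes, by
the reduction of Section~\ref{sec:hard} with final weights~$-\infty$.

\subsection{Divergent WTGs}

Let $\G$ be divergent, and let $H=19BK$. If $\Val(c)$ is finite,
Lemma~\ref{lem:transfer} with $a=N$ and Corollary~\ref{cor:close} give
$\Val^H(c)\leq\Val_N(c)+C/N\leq\Val(c)+2C/N$ for every $N$. Hence
$\Val(c)=\Val^H(c)$. We do not need to compute the function $\Val^H$: a bound
on one denominator is enough.

\begin{lem}\label{lem:denominator}
If $\Val^k(\ell,\mathbf0)$ is finite, it is a rational number whose
denominator is at most $2^{2^k\poly(|\G|)}$.
\end{lem}
\begin{proof}
Let $S_k(\ell)$ be the set of pairs $(\nu,y)$ such that \Min{} can guarantee
$y$ from $(\ell,\nu)$ within $k$ moves. Say that a set has \emph{height} $h$
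if it is a Boolean combination of affine inequalities, strict or not, whose
coefficients are integers in $[-h,h]$. The number of inequalities is
irrelevant. The sets $S_0(\ell)$, the guards and the domain $[0,M)^\X$ have a
height $h_0\leq2^{\poly(|\G|)}$.

For a target $\ell$, we have $S_{k+1}(\ell)=S_0(\ell)$. Otherwise,
$(\nu,y)\in S_{k+1}(\ell)$ if and only if some move (if \Min{} owns $\ell$) or
every move (if \Max{} does), with delay $d$ and edge $e=(\ell,g,Y,\ell')$,
satisfies
\[\bigl((\nu+d)[Y:=0],\;y-d\,\wt(\ell)-\wt(e)\bigr)\in S_k(\ell').\]
If the sets $S_k(\ell')$ have height $h_k\geq h_0$, this condition and the
availability of the move have height $(n+W)h_k$ in the variables $(\nu,y,d)$.
Eliminate $d$ by the Fourier--Motzkin method, after passing to disjunctive
normal form, and to the complement for \Max. Each new inequality combines two
old ones, so we can take $h_{k+1}=\kappa h_k^2$ with $\kappa=2(n+W)^2$. Thus
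$h_k\leq(\kappa h_0)^{2^k}$. Finally,
$\Val^k(\ell,\mathbf0)=\inf\{y\mid(\mathbf0,y)\in S_k(\ell)\}$. If it is
finite, it solves an equation $uy+v=0$ with $u,v\in\Z$ and $0<|u|\leq h_k$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:div}]
Let $q$ be the denominator of the threshold $\alpha$, and $h$ the bound of
Lemma~\ref{lem:denominator} for $k=H$. A finite value
$\Val(\ell,\mathbf0)>\alpha$ is at least $\alpha+1/(qh)$. Apply
Theorem~\ref{thm:approx} with $\varepsilon=1/(3qh)$. The value is at most
$\alpha$ if and only if its approximation is at most $\alpha+\varepsilon$. As
$H$ is exponential in $|\G|$, the running time $2^{\poly(|\G|)}(3qh)^{O(n)}$
is triply-exponential.
\end{proof}

\section{Symbolic algorithms}\label{sec:symbolic}

Value iteration, run on $\G$ itself and without any rounding, computes the
functions $\Val^k$. The rounded game tells us when it may be stopped.

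\begin{proof}[Proof of Theorem~\ref{thm:symbolic}]
Let $N=\lceil2C/\varepsilon\rceil$ and $P=P_N+10BK$. By
Proposition~\ref{prop:infinite}, $\Val_N\geq-B$ everywhere. As
$U_k\geq\Val_N$, the cut-off is never applied, and Lemma~\ref{lem:solve} gives
$\Val_N=\F_N^{P_N}(U_0)$. Let $c$ have a finite value. By choosing minimising
moves, \Min{} guarantees the $N$-payoff $\Val_N(c)$ within $P_N$ moves.
Lemma~\ref{lem:transfer} and Corollary~\ref{cor:close} then give, for
$k\geq P$,
\[\Val(c)\leq\Val^k(c)\leq\Val_N(c)+C/N\leq\Val(c)+\varepsilon.\]
If $\Val(c)=+\infty$, then $\Val^k(c)=+\infty$ for all $k$.
\end{proof}

\section{Conclusion}

The approximability of almost-divergent games comes down to two facts: rounding
dates does not alter cycles of weight $0$, and \Min{} can confine the running
weight to a bounded interval. Neither depends on how the signs of cycles are
distributed among SCCs, which is why the proof extends to $0$-isolated games.
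That structure is only needed to recognise almost-divergence. We have not
revisited the results of~\cite{BMR23} on strategy synthesis and on games
without clocks.

For a fixed precision, the exponential upper bound matches the \EXP{} lower
bound. For the exact value of divergent games, a gap remains between
\EXP{} and $3$-\EXP. In our proof, the two additional exponentials come from
Lemma~\ref{lem:denominator} alone, so that a better bound on denominators
would at once give a better algorithm.

\end{document}
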